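\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\RR}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\mathrm{np}}
\newcommand{\pr}{\mathrm{p}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\overline\theta}

\begin{document}

\title[Fluid staffing of multiclass multi-pool networks]
{Bounded Optimality Gap of Fluid Staffing for Multiclass Multi-Pool
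Networks with Uncertain Arrival Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the staffing of Markovian multiclass multi-pool networks with
abandonment, when the arrival rates are random and of order $n$. The method of
Harrison and Zeevi chooses the pool sizes by solving a stochastic linear
program. For one class and one pool its cost is known to be within $O(1)$ of the
optimum, while for networks it is known to be within $o(n)$. We extend the $O(1)$
bound to tree networks. With preemption, it holds for every tree, and for every
graph with product-form service rates. Without preemption, the linear program
underestimates the optimal cost of these networks by $O(\log n)$, and this order
is attained. Nevertheless, on trees the staffing it prescribes is still within
$O(1)$ of the optimum, provided that all pools are staffed and the cost
parameters are generic. For arbitrary graphs and service rates we obtain the
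bound $O(n^{1/3})$ under similar hypotheses. The proofs apply the leaf
elimination algorithm of Arapostathis and Pang to the bases of the linear
program, and compare networks of different sizes by a change of time.
\end{abstract}

\subjclass[2020]{60K25, 90B22, 90B36, 90C15}
\keywords{multiclass multi-pool queues, abandonment, staffing, uncertain arrival
rates, stochastic fluid model, leaf elimination, optimality gap}

\maketitle

\section{Introduction}

Consider a service system with several classes of impatient customers and several
pools of servers, each pool being able to serve some of the classes. The pool
sizes have to be fixed before the arrival rates are known. The rates are then
revealed, and the customers are scheduled dynamically. The objective is to
minimize the staffing cost plus the expected long run average queueing cost. We
are interested in large systems, where both the arrival rates and the errors in
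forecasting them are of order $n$.

Harrison and Zeevi \cite{HZ05} proposed to replace the scheduling problem by a
linear program, which turns staffing into a multidimensional newsvendor problem.
We call its solution the \emph{fluid staffing}. Its excess cost over the best
staffing is $o(n)$ \cite{BHZ06}, and an elementary argument improves this to
$O(\sqrt n)$ (Lemma~\ref{L-static}). For a single class and a single pool,
Bassamboo, Randhawa and Zeevi \cite{BRZ10} discovered that the excess cost stays
\emph{bounded} as $n\to\infty$, so that square-root safety staffing has nothing
to add. The method was designed for networks, and to the best of our knowledge it
has remained open whether this accuracy persists there. The single-class analysis
concerns a birth--death process. In a network the competitor is the optimal
policy of a multidimensional control problem, and the bottleneck structure
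changes with the realized rates.

We first bound the difference between the optimal scheduling cost and the value
of the linear program, uniformly over all loads (Theorem~\ref{T-gap}). The tool
is the leaf elimination algorithm, which Arapostathis and Pang \cite{AP16}
introduced to put the drift of a critically loaded tree network in triangular
form. We apply it to the forest of an optimal basis. This shows that the fluid
staffing is $O(1)$-optimal with preemption and $O(\log n)$-optimal without it,
for all trees and for all graphs with product-form service rates
(Theorem~\ref{T-value}).

The logarithm is present in the optimal cost, already with two classes and one
pool (Theorem~\ref{T-log}). So without preemption, $O(1)$-optimality cannot be
proved by comparing with the linear program. We instead convert the optimal
policy of any competing staffing into a policy for the fluid staffing. The
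competitor is simulated on a slower clock, which shrinks it at little cost, and
the remaining servers are operated as a separate small network. This proves that
the fluid staffing is $O(1)$-optimal on trees also without preemption, under the
nondegeneracy hypotheses of Theorem~\ref{T-main}\,(a). A variant of the argument
gives the bound $O(n^{1/3})$ for arbitrary graphs and service rates
(Theorem~\ref{T-main}\,(b)). We do not know if the latter bound is sharp.

\subsection{Literature review}
The models in \cite{HZ05,BHZ06} allow the rates to vary in time. Like
\cite{BRZ10}, we take them random but constant, and evaluate steady-state costs.
A data-driven version of the method is analyzed in \cite{BZ09}, and a
chance-constrained formulation for networks in \cite{GLT10}. Bounded errors for
fluid models of a single class also appear in \cite{BR10}, and staffing with
uncertain rates and outsourcing is studied in \cite{KAW15}.

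For known rates, Atar, Giat and Shimkin \cite{AGS10,AGS11} showed that the
$c\mu/\theta$ rule is within $o(n)$ of the fluid bound in a multiclass
single-pool system. Theorem~\ref{T-gap} gives policies within $O(1)$ of that
bound for multi-pool networks with a nondegenerate linear program. In overloaded
loss networks, where customers cannot wait, the corresponding gap is logarithmic
\cite{XGK25}. Critically loaded networks are treated in
\cite{Atar05,AP16,AP19,AK26}, among others.

Several of our devices come from this literature. Priorities based on the removal
of leaves were introduced by Stolyar and Yudovina \cite{SY12}. The triangular
drift, its diagonal Lyapunov function, and the idea of freezing the control
outside a ball are taken from \cite{AP16}. Nonpreemptive policies that track a
target allocation go back to \cite{AMR04,Atar05}.

\subsection{Organization}
Section~\ref{S2} describes the network, the linear program and the staffing
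problem. Section~\ref{S3} contains the estimates that are valid for every
network. Leaf elimination is used in Section~\ref{S4} to bound the gap to the
linear program. The results on staffing are in Section~\ref{S5}, and
Section~\ref{S6} lists what remains open.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $a^\pm$ for the positive and
negative parts of $a$. Rounding of vectors is componentwise. The symbols $C$ and
$\kappa$ denote positive constants that may change from line to line, and
$O(\xi)$ is a quantity bounded in absolute value by $C\xi$. Up to
Section~\ref{S4} the constants depend only on the graph, the service and
abandonment rates, and the queueing costs. In Section~\ref{S5} they may also
depend on the staffing costs and the law of the rates, but not on $n$.

For a nonnegative process $\xi$ we put
$\av{\xi}=\limsup_{T\to\infty}T^{-1}\Exp\int_0^T\xi(t)\,dt$. We denote by
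$\cA\xi$ the rate of expected change of $\xi$ due to arrivals, service
completions and abandonments. We often use the following consequence of Dynkin's
formula. If $\xi,g_1,g_2\ge0$, scheduling actions do not increase $\xi$, and
$\cA\xi\le g_2-g_1$, then $\av{g_1}\le\av{g_2}$.

\section{Multiclass Multi-Pool Networks with Uncertain Arrival Rates}\label{S2}

\subsection{The network model}
There are $I$ classes, indexed by $i$, and $J$ pools, indexed by $j$. They are
the nodes of a bipartite graph $\cG$ with edge set $\cE$. Pool $j$ has $N_j$
servers. Class $i$ customers arrive in a Poisson stream of rate $\lambda_i$, and
each of them abandons at rate $\gamma_i>0$ while waiting. If $(i,j)\in\cE$, they
can be served in pool $j$ at the exponential rate $\mu_{ij}>0$. A waiting
customer of class $i$ costs $c_i>0$ per unit of time, which may include a penalty
for abandoning. We let $\tl$ and $\tu$ be the smallest and the largest of the
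rates $\gamma_i$, $\mu_{ij}$, and we set $m=1+|\lambda|+|N|$.

Let $X_i$ be the number of class $i$ customers in the system, $Q_i$ the number
waiting, $Z_{ij}$ the number in service in pool $j$, and $Y_j$ the number of idle
servers in pool $j$. Then
\begin{equation}\label{E-bal}
X_i=Q_i+\sum_jZ_{ij}\,,\qquad N_j=Y_j+\sum_iZ_{ij}\,.
\end{equation}
We write $S=(Q,Z,Y)$. The drift of $X_i$ is
$v_i=\lambda_i-\gamma_iQ_i-\sum_j\mu_{ij}Z_{ij}$.

The system starts empty. A policy is nonanticipative, may idle servers, and may
use independent randomization. It is \emph{nonpreemptive} if $Z_{ij}$ decreases
only at service completions. Under any policy $X_i(t)$ is stochastically smaller
than a Poisson variable with mean $\lambda_i/\tl$. Hence all its moments are
bounded in $t$, and $\av{|X|}\le Cm$.

Let $V^\pr(\lambda,N)$ be the infimum of $\av{c\cdot Q}$ over all policies, and
$V^\np(\lambda,N)$ the infimum over nonpreemptive ones. A statement without
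superscript applies to both. Since fictitious arrivals can be simulated, $V$ is
monotone in $\lambda$, and hence Lebesgue measurable. Splitting the arrivals at
random between two groups of servers gives
\begin{equation}\label{E-split}
V(\lambda+\lambda',N+N')\le V(\lambda,N)+V(\lambda',N')\,.
\end{equation}

\begin{definition}
The network has \emph{product-form rates} if $\mu_{ij}=\alpha_i\beta_j$ on $\cE$
for some positive vectors $\alpha$ and $\beta$. The \emph{index} of class $i$ is
then $\iota_i=\alpha_ic_i/\gamma_i$.
\end{definition}

Every tree has product-form rates, whatever the $\mu_{ij}$, as one sees by
defining $\alpha$ and $\beta$ outward from any node. Its indices are unique up to
a common factor. Any graph with class-dependent or pool-dependent service rates
is another example.

\subsection{The fluid linear program}
Let $f(\lambda,N)$ be the minimum of $c\cdot q$ over $s=(q,z,y)\ge0$ subject to
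\begin{equation}\label{E-LP}
\gamma_iq_i+\sum_j\mu_{ij}z_{ij}=\lambda_i\,,\qquad y_j+\sum_iz_{ij}=N_j\,.
\end{equation}
The function $f$ is convex, Lipschitz and positively homogeneous. For an optimal
basis $B$, we denote the basic solution by $s^*=(q^*,z^*,y^*)$, its smallest basic
variable by $d$, and the reduced costs by $\bar c_k\ge0$. We also put
\[
x_i^*=q_i^*+\sum_jz_{ij}^*\,,\qquad \hat x=X-x^*\,,\qquad W=V-f\,.
\]
The expected time averages of $S$ over $[0,T]$ satisfy \eqref{E-LP} up to the
error $\Exp X(T)/T$, which tends to zero. Therefore, under every policy,
\begin{equation}\label{E-red}
\av{c\cdot Q}-f(\lambda,N)=\Bigl\langle\sum_{k\notin B}\bar c_kS_k\Bigr\rangle\,.
\end{equation}
In particular $W\ge0$.

\subsection{The staffing problem}
The arrival rates are $n\Lambda$, where $\Lambda$ is a random vector, and a
server in pool $j$ costs $h_j>0$ per unit of time. The staffing $N$ is chosen
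before $\Lambda$ is observed, and the policy afterwards. The total cost and its
fluid counterpart are
\[
K_n(N)=h\cdot N+\Exp V(n\Lambda,N)\,,\qquad
F(b)=h\cdot b+\Exp f(\Lambda,b)\,,\quad b\in\RR_+^J\,.
\]
By homogeneity,
\begin{equation}\label{E-K}
K_n(N)=nF(N/n)+\Exp W(n\Lambda,N)\,.
\end{equation}
Let $b^*$ minimize $F$. The fluid staffing and its optimality gap are
\[
N^*=\lceil nb^*\rceil\,,\qquad \gap_n=K_n(N^*)-\min_NK_n(N)\,.
\]

\begin{assumption}\label{A1}
The vector $\Lambda$ has a bounded density with compact support in $\RR_+^I$.
\end{assumption}

The next assumption is needed only for Theorem~\ref{T-main}.

\begin{assumption}\label{A2}
The density of $\Lambda$ has bounded variation, all coordinates of $b^*$ are
positive, and $F(b)\ge F(b^*)+\kappa_0|b-b^*|^2$ near $b^*$ for some
$\kappa_0>0$.
\end{assumption}

\begin{remark}\label{R-gen}
The growth condition holds for almost every $h$. Indeed, $G(h)=\min_bF(b)$ is
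concave in $h$, and so twice differentiable almost everywhere by Alexandrov's
theorem. At such a point $\nabla G(h)=b^*$, and for some $L>0$ and all small $u$,
\[
F(b)+u\cdot b\ge G(h+u)\ge F(b^*)+u\cdot b^*-L|u|^2\,.
\]
It remains to take $u=-(b-b^*)/(2L)$. If $b^*$ leaves some pools empty, they can
be deleted. Theorem~\ref{T-main} then compares $N^*$ with the staffings that
leave these pools empty.
\end{remark}

\section{Tracking Policies for General Networks}\label{S3}

Nothing is assumed about $\cG$ or the service rates in this section.

\subsection{Tracking a target allocation}
Let $\tau_{ij}(t)\ge0$, $(i,j)\in\cE$, be adapted processes. The \emph{tracking
policy} starts the service of a class $i$ customer in pool $j$ whenever
$Z_{ij}+1\le\tau_{ij}$, $Q_i>0$ and $Y_j>0$. Its preemptive version first
interrupts services until $Z\le\tau$. Define
\[
r_i=X_i-\sum_j\tau_{ij}\,,\quad
H=\sum_{i,j}(Z_{ij}-\tau_{ij})^+,\quad
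\omega=\sum_j\Bigl(\sum_i\tau_{ij}-N_j\Bigr)^+,\quad
\eta=1+H+\omega\,.
\]
Note that $H=0$ for the preemptive version, and also when $\tau$ is constant.

\begin{lemma}\label{L-track}
Under the tracking policy,
\begin{equation}\label{E-tr1}
Q_i=r_i^++O(\eta)\,,\qquad \sum_j|Z_{ij}-\tau_{ij}|=r_i^-+O(\eta)\,.
\end{equation}
Moreover, for any $a\ge0$ there is a number $\theta_i\in[\tl,\tu]$, depending on
$a$ and on the state, such that
\begin{equation}\label{E-tr2}
v_i=\lambda_i-\sum_j\mu_{ij}\tau_{ij}-\gamma_ia-\theta_i(r_i-a)+O(\eta)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i=\sum_j(\tau_{ij}-Z_{ij})^+$. By \eqref{E-bal}, we have
$e_i-H\le Q_i-r_i\le e_i$. If $Q_i=0$, this gives $r_i^+\le H$ and
$e_i=r_i^-+O(H)$. If $Q_i>0$, then every pool $j$ with $\tau_{ij}-Z_{ij}\ge1$ is
full, so that $\tau_{ij}-Z_{ij}\le\omega+H$. Thus $e_i=O(\eta)$ and
$r_i=Q_i+O(\eta)$. In both cases \eqref{E-tr1} follows.

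Consequently
$v_i=\lambda_i-\sum_j\mu_{ij}\tau_{ij}-\gamma_ir_i^++\bar\mu\,r_i^-+O(\eta)$,
where $\bar\mu\in[\tl,\tu]$ is an average of service rates. The map
$r\mapsto\gamma_ir^+-\bar\mu r^-$ has slopes in $[\tl,\tu]$ and equals
$\gamma_ia$ at $a$. This gives \eqref{E-tr2}.
\end{proof}

\begin{lemma}\label{L-static}
For every network, $W(\lambda,N)\le C\sqrt m$.
\end{lemma}

\begin{proof}
Track $\tau=z^*$. Then $\eta=1$ and $r_i=q_i^*+\hat x_i$, and \eqref{E-tr2} with
$a=q_i^*$ reads $v_i=-\theta_i\hat x_i+O(1)$. Hence
$\cA|\hat x|^2\le-\tl|\hat x|^2+C(m+|X|)$, and $\av{|\hat x|^2}\le Cm$. Finally,
$Q_i\le q_i^*+|\hat x_i|+C$ by \eqref{E-tr1}.
\end{proof}

\subsection{Shrinking a network}
The next lemma turns a policy for a given network into a policy for a slightly
smaller one. In part (a) the state is scaled. In part (b) it is translated, and
time is scaled instead.

\begin{lemma}\label{L-shrink}
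Let $0<\eps\le\frac12$, $\lambda^\circ=(1-\eps)\lambda$ and
$N^\circ=\lfloor(1-\eps)N\rfloor$.
\begin{itemize}
\item[(a)] It holds that
$V(\lambda^\circ,N^\circ)\le(1-\eps)V(\lambda,N)+C\sqrt{1+\eps m}$.
\item[(b)] If $S$ is the state process of a nonpreemptive policy for
$(\lambda,N)$, then
\[
V^\np(\lambda^\circ,N^\circ)\le(1-\eps)\av{c\cdot Q}
+C\bigl(1+\eps\av{|S-s^*|}\bigr)\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We call the network $(\lambda^\circ,N^\circ)$ \emph{real} and mark its variables
by primes. Its controller simulates a \emph{copy} of the network $(\lambda,N)$,
run by a given policy, and tracks a target computed from the copy. The quantities
$r_i$, $H$, $\omega$ and $\eta$ refer to the real network.

The two are coupled as follows. Fix a kind of event: an arrival of a class, an
abandonment from a class, or a completion on an edge. Let its current rate be
$\rho'$ in the real network and $\rho$ in the copy. A real event is passed to the
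copy with probability $\min(1,\rho/\rho')$, and the copy has further simulated
events at rate $(\rho-\rho')^+$. The copy then has the correct law, and events in
only one of the two systems occur at rate $|\rho-\rho'|$.

(a) Take $\tau=(1-\eps)Z$, so that $\omega\le J$. With preemption, $H=0$. Without
it, let $\xi=Z'_{ij}-\tau_{ij}$. Starting a service in either system does not
increase $\xi^+$. Completions give $\xi$ the drift $-\mu_{ij}\xi$, and jumps of
size at most one whose squares accumulate at a rate not exceeding
\[
\eps^2\mu_{ij}Z_{ij}+\mu_{ij}|Z'_{ij}-Z_{ij}|\le C(\eps m+|\xi|)\,.
\]
The jumps affect $\xi^+$ only if $\xi>-1$. Therefore
$\cA(\xi^+)^2\le-\tl(\xi^+)^2+C(1+\eps m)$. In both cases we obtain
$\av{\eta^2}\le C(1+\eps m)$.

Next let $U_i=X_i'-(1-\eps)X_i$, so that $r_i=U_i+(1-\eps)Q_i$. By \eqref{E-tr2}
with $a=(1-\eps)Q_i$, the drift of $U_i$ is $-\theta_iU_i+O(\eta)$. By
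\eqref{E-tr1},
\begin{equation}\label{E-close}
|Q_i'-(1-\eps)Q_i|+\sum_j|Z'_{ij}-(1-\eps)Z_{ij}|\le C(|U_i|+\eta)\,.
\end{equation}
A joint event changes $U_i$ by $\pm\eps$, and any other event by at most one. So
the squared jumps of $U_i$ accumulate at a rate not exceeding
$C(\eps m+\eps|X|+|U_i|+\eta)$. It follows that
\[
\cA U_i^2\le-\tl U_i^2+C(\eps m+\eps|X|+\eta^2)\,,
\]
and hence $\av{U_i^2}\le C(1+\eps m)$. Now \eqref{E-close} proves (a).

(b) This time we slow the copy down, multiplying all its rates by $1-\eps$. Its
long run averages do not change, and its arrivals are exactly the real arrivals.
Put
\[
\sigma_{ij}=\lceil\eps z^*_{ij}\rceil\,,\qquad
\tau_{ij}=(Z_{ij}-\sigma_{ij})^+,\qquad D=1+\eps|S-s^*|\,.
\]
If $Z_{ij}<\sigma_{ij}$, then
$\sigma_{ij}\le1+\eps z_{ij}^*\le D+\eps\sigma_{ij}$, so $\sigma_{ij}\le2D$.
Together with $\sigma_{ij}=\eps Z_{ij}+O(D)$, this shows that
\begin{equation}\label{E-tau}
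\tau_{ij}=Z_{ij}-\sigma_{ij}+O(D)=(1-\eps)Z_{ij}+O(D)\,,\qquad \omega=O(D)\,.
\end{equation}

Consider the integer $\xi=(Z'_{ij}-\tau_{ij})^+$. It can increase only through a
completion in the copy alone, at a time when $Z'_{ij}\ge\tau_{ij}$. By
\eqref{E-tau} this has rate $\mu_{ij}((1-\eps)Z_{ij}-Z'_{ij})^+=O(D)$. When
$\xi\ge1$, completions in the real network alone decrease it, at a rate of at
least $\mu_{ij}\xi-CD$. Thus $\cA\xi\le-\tl\xi+CD$, and $\av\eta\le C\av D$.

Now define the integer
\[
U_i=X_i'-X_i+\lceil\eps q_i^*\rceil+\sum_j\sigma_{ij}\,.
\]
It changes only at departures from one system alone. By \eqref{E-tau},
$r_i=U_i+(1-\eps)Q_i+O(D)$. When $U_i\ge0$, we obtain from \eqref{E-tr1} that
\[
Q_i'=U_i+(1-\eps)Q_i+O(\eta+D)\,,\qquad Z'_{ij}=(1-\eps)Z_{ij}+O(\eta+D)\,.
\]
In that case $U_i$ increases at rate $O(\eta+D)$, and real abandonments alone
decrease it at a rate of at least $\gamma_iU_i-C(\eta+D)$. When $U_i<0$, a unit
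jump leaves $U_i^+$ unchanged. Hence $\cA U_i^+\le-\tl U_i^++C(\eta+D)$, and
$\av{U_i^+}\le C\av D$. Since $Q_i'\le(1-\eps)Q_i+U_i^++C(\eta+D)$ at all times,
part (b) follows.
\end{proof}

\section{Leaf Elimination and the Gap to the Linear Program}\label{S4}

Throughout this section the rates have product form.

\subsection{Leaf elimination on a basis}
Let $B$ be a basis of \eqref{E-LP}. We call class $i$ a \emph{root} if $q_i$ is
basic, and pool $j$ a root if $y_j$ is basic. The graph of $B$ consists of all
nodes of $\cG$ and the edges for which $z_{ij}$ is basic. The next lemma adapts
\cite[Section~4.1]{AP16}.

\begin{lemma}\label{L-leaf}
Each component of the graph of $B$ is a tree with exactly one root. A function on
the basic edges is uniquely determined by its sums at the non-root nodes, which
can be prescribed arbitrarily. Let $\zeta(x)$, $x\in\RR^I$, be the function,
extended by zero to $\cE$, for which
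\begin{equation}\label{E-zeta}
\sum_j\zeta_{ij}(x)=x_i\quad(i\text{ not a root})\,,\qquad
\sum_i\zeta_{ij}(x)=0\quad(j\text{ not a root})\,.
\end{equation}
The classes can be numbered so that
\begin{equation}\label{E-tri}
\zeta_{ij}(x)=x_i\,\mathbf 1\{j\text{ is the parent of }i\}
+\text{a linear function of }x_1,\dots,x_{i-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{E-LP}, divide the row of class $i$ by $\alpha_i$, multiply the row of
pool $j$ by $\beta_j$, and divide the column of $z_{ij}$ by $\beta_j$. The edge
columns become those of the incidence matrix of $\cG$. The columns along an even
cycle are dependent, so the graph of $B$ is a forest. The basis matrix is block
diagonal over the components. Each block is square, so each tree has one root.

Remove non-root leaves one at a time, and remove the roots last. When a non-root
node is removed, the value on its parent edge is the prescribed sum minus the
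values on its other edges, which are already known. This proves existence and
uniqueness. For \eqref{E-zeta}, the value on the parent edge of a node is the sum
of $x_k$ over the classes $k$ in the subtree of that node, with a plus sign for a
class and a minus sign for a pool. Numbering the classes in the order of removal
gives \eqref{E-tri}.
\end{proof}

\begin{lemma}\label{L-lyap}
Let $p\in\{2,4\}$ and $L>0$. There are weights $w_i>0$ and constants $\kappa$,
$C$ such that
\[
\sum_iw_ix_i^{p-1}v_i\le-\kappa|x|^p+C\xi|x|^{p-1}
\]
whenever $|v_i+\nu_ix_i|\le L\bigl(\xi+\sum_{k<i}|x_k|\bigr)$ for all $i$, with
some $\nu_i\ge\tl$ and $\xi\ge0$.
\end{lemma}

\begin{proof}
Take $w_i=\varrho^{pi}$ with $0<\varrho<1$, and let $u_i=\varrho^i|x_i|$. The
diagonal terms contribute at most $-\tl\sum_iu_i^p$. For $k<i$ we have
$w_i|x_i|^{p-1}|x_k|\le\varrho\,u_i^{p-1}u_k$. These terms are absorbed when
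$\varrho$ is small.
\end{proof}

\subsection{Bounds that are uniform in the load}

\begin{theorem}\label{T-gap}
Suppose that the rates have product form, and let $B$ be an optimal basis for
$(\lambda,N)$ with $d>0$. Then
\begin{itemize}
\item[(a)] $W^\np(\lambda,N)\le Cm/d$;
\item[(b)] $W^\pr(\lambda,N)\le C(1+m^2/d^3)$;
\item[(c)] if every root of $B$ is a pool, then
$W^\np(\lambda,N)\le C(1+m^2/d^3)$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $d\le Cm$. By Lemma~\ref{L-static} we may assume that $d\ge L\sqrt m$,
for a constant $L$ to be chosen. Fix a smooth function $\chi_0\colon\RR^I\to[0,1]$
that equals one on the unit ball and vanishes outside the ball of radius two. For
(a) and (b) we track
\[
\tau=z^*+\chi\,\zeta(\hat x)\,,\qquad \chi=\chi_0\bigl(\hat x/(\delta d)\bigr)\,.
\]
We have $|\tau-z^*|\le C\delta d$. As a function of $X$, the target has first
derivatives bounded by $C$ and second derivatives bounded by $C/(\delta d)$.
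Until $\delta$ and $L$ are fixed, constants do not depend on them. For small
$\delta$, we have $\tau_{ij}\ge d/2$ on basic edges, and $\omega=0$ by
\eqref{E-zeta} and because $y_j^*\ge d$ at root pools. Applying \eqref{E-tr2}
with $a=q_i^*$ gives
\begin{equation}\label{E-drift}
v_i=-\chi\sum_j\mu_{ij}\zeta_{ij}(\hat x)
-\theta_i\Bigl(\hat x_i-\chi\sum_j\zeta_{ij}(\hat x)\Bigr)+O(\eta)\,.
\end{equation}

We first bound $H$ in the nonpreemptive case. Since $Z_{ij}$ never exceeds the
largest possible value of $\tau_{ij}$, we always have $H\le C\delta d$. If
$|\hat x|>2\delta d+1$, then $\cA\tau=0$. Otherwise the total event rate is at
most $Cm$, and $|v|\le C(\delta d+1)$ by \eqref{E-drift}. By Taylor's formula,
\[
|\cA\tau_{ij}|\le C\Bigl(\delta d+1+\frac m{\delta d}\Bigr)\le\frac{\tl d}4\,,
\]
if we fix first $\delta$ small and then $L$ large. Let $\xi=Z_{ij}-\tau_{ij}$ on
a basic edge. Starting a service does not increase $\xi^+$, and the other jumps
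of $\xi$ are bounded. When $\xi>0$, completions on the edge occur at a rate of at
least $\tl d/2$. Therefore
\[
\cA(\xi^+)^2\le-\tfrac12\tl d\,\xi^++C(m+|X|)\,.
\]
This gives $\av\eta\le Cm/d$. Since $\eta\le Cd$, we also get
$\av{\eta^2}\le Cm$. In the preemptive case $\eta=1$.

By \eqref{E-tri}, the drift \eqref{E-drift} has the form required in
Lemma~\ref{L-lyap}. Here $\nu_i=\theta_i$ for a root, and
$\nu_i=\chi\mu_{ij}+(1-\chi)\theta_i$ for a class with parent $j$. Taking $p=2$
yields
\[
\cA\sum_iw_i\hat x_i^2\le-\kappa|\hat x|^2+C(\eta^2+m+|X|)\,,
\]
so that $\av{|\hat x|^2}\le Cm$. In the preemptive case, $p=4$ yields
\[
\cA\sum_iw_i\hat x_i^4
\le-\kappa|\hat x|^4+C|\hat x|^3+C(m+|\hat x|)(1+|\hat x|^2)
\le-\tfrac\kappa2|\hat x|^4+Cm^2,
\]
so that $\av{|\hat x|^4}\le Cm^2$.

It remains to bound the nonbasic variables. Nonbasic edges are never used. For a
non-root class, $r_i=(1-\chi)\hat x_i$. For a root class,
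$r_i=q_i^*+O(|\hat x|)$ with $q_i^*\ge d$. We may assume $\delta$ was chosen so
small that this is nonnegative when $|\hat x|\le\delta d$. At a non-root pool,
$Y_j=\sum_i(\tau_{ij}-Z_{ij})$. Hence \eqref{E-tr1} implies that
\[
\sum_{k\notin B}S_k\le C\bigl(\eta+|\hat x|\,\mathbf 1\{|\hat x|>\delta d\}\bigr)\,.
\]
Parts (a) and (b) now follow from \eqref{E-red} and the two moment bounds.

For (c), let $\tau$ be the $z$-part of the basic solution of $B$ after adding
$\delta d$ to each $\lambda_i$. For small $\delta$ this solution is nonnegative,
and its $q$-part is zero. Tracking this constant target and using \eqref{E-tr2}
with $a=0$, we get $v_i=-\delta d-\theta_ir_i+O(1)$. Let
$d'=\delta d/(2\tu)$ and $u_i=r_i+d'$. Then $v_i\le-\tl u_i+C$ when $u_i>0$. As
above, $\cA(u_i^+)^4\le-\kappa(u_i^+)^4+Cm^2$, and so $\av{(u_i^+)^4}\le Cm^2$.
Finally, $Q_i\le r_i^++C\le(u_i^+)^4/(d')^3+C$.
\end{proof}

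The triangular structure also forces every good policy to stay near $s^*$.

\begin{lemma}\label{L-conc}
Suppose that $\bar c_k>0$ for all $k\notin B$. Then every policy with
$\av{c\cdot Q}\le V(\lambda,N)+1$ satisfies $\av{|S-s^*|}\le C\sqrt m$.
\end{lemma}

\begin{proof}
Let $R=\sum_{k\notin B}S_k$. By \eqref{E-red} and Lemma~\ref{L-static},
$\av R\le C\sqrt m$. Subtract the fluid values from \eqref{E-bal}, and move the
nonbasic variables to the other side. Lemma~\ref{L-leaf} gives
$Z-z^*=\zeta(\hat x)+O(R)$. Using \eqref{E-bal} again, we obtain
$Q_i-q_i^*=\hat x_i-\sum_j\zeta_{ij}(\hat x)+O(R)$ and
$|S-s^*|\le C(|\hat x|+R)$. By \eqref{E-tri}, Lemma~\ref{L-lyap} applies with
$\xi=R$, where $\nu_i=\gamma_i$ for a root and $\nu_i=\mu_{ij}$ for a class with
parent $j$.

Let $g=(m+\sum_iw_i\hat x_i^2)^{1/2}$. Its second derivatives are $O(1/g)$, and
the total event rate is at most $C(m+|\hat x|)$. Thus
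\[
\cA g\le\frac{-\kappa|\hat x|^2+CR|\hat x|+C(m+|\hat x|)}{g}
\le-\kappa|\hat x|+C\bigl(R+\sqrt m\bigr)\,,
\]
with new constants on the right. Hence $\av{|\hat x|}\le C\sqrt m$.
\end{proof}

\subsection{Trees with distinct indices}
The hypothesis of Lemma~\ref{L-conc} typically fails in the underloaded part of a
network, where routing is free. We therefore separate that part. For a dual
feasible basis $B$, let $P$ be the subnetwork of $\cG$ induced by the trees rooted
at classes, and $P^{\mathsf c}$ the subnetwork induced by the other nodes. We use
these as subscripts.

\begin{lemma}\label{L-dec}
Suppose that $\cG$ is a tree with distinct indices. Then the restriction of $B$
to $P$ has strictly positive nonbasic reduced costs. Moreover, whenever $B$ is
optimal,
\begin{equation}\label{E-dec}
W_P\le W\le W_P+W_{P^{\mathsf c}}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_i$ and $-p_j$ be the dual variables of $B$. The reduced costs of $q_i$,
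$z_{ij}$ and $y_j$ are $c_i-\gamma_iu_i$, $p_j-\mu_{ij}u_i$ and $p_j$. They vanish
on $B$. So on each tree of $B$, the numbers $\alpha_iu_i$ and $p_j/\beta_j$ have
a common value. This value is $\iota_k$ if the root is class $k$, and zero if the
root is a pool.

It follows that $p_j>0$ on $P$. The reduced cost of a non-root class in $P$ is a
positive multiple of the difference of two distinct indices. The same is true of
a nonbasic edge in $P$, which must join two different trees because $\cG$ has no
cycle. These reduced costs are nonnegative and nonzero, which proves the first
claim.

By dual feasibility, no edge joins a class in $P$ to a pool in $P^{\mathsf c}$. A
controller of $P$ can therefore imitate any policy for $\cG$, by simulating the
other classes and idling the servers they would occupy. Thus $V_P\le V$.
Operating the two parts separately gives $V\le V_P+V_{P^{\mathsf c}}$. If $B$ is
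optimal, then $f=f_P$ and $f_{P^{\mathsf c}}=0$, and \eqref{E-dec} follows.
\end{proof}

\section{Optimality of the Fluid Staffing}\label{S5}

To break ties, add a small generic perturbation to the costs of all variables in
\eqref{E-LP}, and let $\fB$ be the set of dual feasible bases of the perturbed
program. These bases are dual feasible for the original program. Every
$(\lambda,N)\ge0$ has a primal feasible basis in $\fB$, which is unique if its
basic variables are positive. We let $d(\lambda,N)$ be the smallest of these
variables.

\subsection{Accuracy of the fluid cost}

\begin{lemma}\label{L-anti}
Under Assumption~\ref{A1}, if $\min_jN_j\ge\kappa n$, then
$\Prob\bigl(d(n\Lambda,N)\le t\bigr)\le Ct/n$ for all $t\ge0$. Consequently, with
$d=d(n\Lambda,N)$ and $n\ge2$,
\begin{equation}\label{E-int}
\Exp\min\bigl(\sqrt n,\,n^2/d^3\bigr)\le C\,,\qquad
\Exp\min\bigl(\sqrt n,\,n/d\bigr)\le C\log n\,.
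\end{equation}
\end{lemma}

\begin{proof}
Each basic variable of each basis is a linear form $u\cdot\lambda+u'\cdot N$,
where $(u,u')$ is a row of the inverse basis matrix. If $u\ne0$, the form lies in
$[0,t]$ with probability at most $Ct/n$. Suppose that $u=0$. The product of
$(0,u')$ with any basic column that meets the constraint of pool $j$ is $u_j'$,
and there is such a column for every $j$. So $u'$ is a coordinate vector, and the
form equals some $N_j\ge\kappa n$. This proves the first claim. To get
\eqref{E-int}, sum over the events $d\le\sqrt n$ and
$2^k\sqrt n<d\le2^{k+1}\sqrt n$, $k\ge0$.
\end{proof}

\begin{theorem}\label{T-value}
Suppose that the rates have product form and that Assumption~\ref{A1} holds. Then
for all $n\ge2$,
\[
\gap_n^\pr\le K_n^\pr(N^*)-nF(b^*)\le C\,,\qquad
\gap_n^\np\le K_n^\np(N^*)-nF(b^*)\le C\log n\,.
\]
\end{theorem}

\begin{proof}
By \eqref{E-K}, $K_n(N)\ge nF(b^*)$ for every $N$. Since $F$ is Lipschitz,
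$nF(N^*/n)\le nF(b^*)+C$. After deleting the pools with $b_j^*=0$, we can apply
Lemma~\ref{L-anti} to $N^*$. As $m\le Cn$, the required bounds on
$\Exp W(n\Lambda,N^*)$ follow from Lemma~\ref{L-static},
Theorem~\ref{T-gap}\,(a),\,(b), and \eqref{E-int}.
\end{proof}

\subsection{Comparison with the optimal staffing}

\begin{theorem}\label{T-main}
Let Assumptions~\ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[(a)] If $\cG$ is a tree with distinct indices, then $\gap_n^\np\le C$.
\item[(b)] For any graph and any service rates, with or without preemption,
$\gap_n\le Cn^{1/3}$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let $N$ minimize $K_n$, and put
$\Delta=1+|N-nb^*|$. By \eqref{E-K} and Lemma~\ref{L-static},
$nF(N/n)\le nF(b^*)+C\sqrt n$. Convexity and Assumption~\ref{A2} then imply that
$\Delta\le Cn^{3/4}$, and that
\begin{equation}\label{E-quad}
\gap_n\le C-\kappa\Delta^2/n+\Exp W(n\Lambda,N^*)-\Exp W(n\Lambda,N)\,.
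\end{equation}

\emph{Step 1: matching the two staffings.}
Let $\eps=C_1\Delta/n$, $N^\circ=\lfloor(1-\eps)N\rfloor$ and
$\tilde N=N^*-N^\circ$. Since $b^*>0$, we can fix $C_1$ so that
$\Delta\le\tilde N_j\le C\Delta$ for all $j$. Given $B\in\fB$, divide each
$\tilde N_j$ equally among the basic variables in the constraint of pool $j$, and
give each basic $q_i$ the value $\Delta$. Define $\tilde\lambda^B$ from these
values by \eqref{E-LP}. Then $B$ is optimal for $(\tilde\lambda^B,\tilde N)$, and
all its basic variables lie between $\kappa\Delta$ and $C\Delta$. Set
\[
T_B\lambda=(1-\eps)\lambda+\tilde\lambda^B .
\]

Let $\Gamma_B$ be the set of $\lambda'$ in the support of $n\Lambda$ for which
all basic variables of $B$ at $(\lambda',N^*)$ are at least $C_2\Delta$. For
$\lambda'\in\Gamma_B$, let $\lambda=T_B^{-1}\lambda'$. Basic variables are linear
in the parameters. So if $C_2$ is large, those of $B$ at $(\lambda,N)$ are
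positive. Thus $B$ is optimal at the three points $(\lambda',N^*)$, $(\lambda,N)$
and $(\tilde\lambda^B,\tilde N)$, and
\[
f(\lambda',N^*)=(1-\eps)f(\lambda,N)+f(\tilde\lambda^B,\tilde N)+O(1)\,.
\]
Combining this with \eqref{E-split}, we obtain
\begin{equation}\label{E-key}
W(\lambda',N^*)\le\bigl[V(\lambda^\circ,N^\circ)-(1-\eps)f(\lambda,N)\bigr]
+W(\tilde\lambda^B,\tilde N)+C\,,
\end{equation}
where $\lambda^\circ=(1-\eps)\lambda$.

\emph{Step 2: pointwise bounds.}
In case (b), Lemmas~\ref{L-static} and \ref{L-shrink}\,(a) turn \eqref{E-key} into
\begin{equation}\label{E-b}
W(\lambda',N^*)\le W(\lambda,N)+C\sqrt\Delta\,.
\end{equation}

In case (a) we apply \eqref{E-key} to the subnetwork $P$ of $B$. By
Lemma~\ref{L-dec}, Lemma~\ref{L-conc} applies to $P$. Using
Lemma~\ref{L-shrink}\,(b) with a policy whose cost is within one of the optimum,
we see that the bracket in \eqref{E-key} is at most
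$W_P(\lambda,N)+C(1+\eps\sqrt n)$. Also, $W_P(\tilde\lambda^B,\tilde N)\le C$ by
Theorem~\ref{T-gap}\,(a), because both $m$ and $d$ are of order $\Delta$ for that
network. All roots in $P^{\mathsf c}$ are pools, so Lemma~\ref{L-static} and
Theorem~\ref{T-gap}\,(c) bound $W_{P^{\mathsf c}}(\lambda',N^*)$. In view of
\eqref{E-dec},
\begin{equation}\label{E-a}
W(\lambda',N^*)\le W(\lambda,N)+C\Bigl(1+\frac{\Delta}{\sqrt n}\Bigr)
+C\min\Bigl(\sqrt n,\frac{n^2}{d(\lambda',N^*)^3}\Bigr)\,.
\end{equation}

\emph{Step 3: averaging.}
Let $\varphi_n$ be the density of $n\Lambda$. By Lemma~\ref{L-anti}, the
complement of $\bigcup_B\Gamma_B$ has probability at most $C\Delta/n$. By
Lemma~\ref{L-static}, it contributes at most $C\Delta/\sqrt n$ to
$\Exp W(n\Lambda,N^*)$.

The affine map $T_B$ moves points of norm $O(n)$ by $O(\eps n)$. The density of
$\Lambda$ has compact support and bounded variation, and therefore
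\[
\int\bigl|(1-\eps)^I\varphi_n(T_B\lambda)-\varphi_n(\lambda)\bigr|\,d\lambda
\le C\eps\,.
\]
The sets $T_B^{-1}\Gamma_B$ are disjoint, since on each of them $B$ is the unique
feasible basis in $\fB$ for the staffing $N$. On these sets
$W(\lambda,N)\le C\sqrt n$. A change of variables now gives
\[
\sum_{B\in\fB}\int_{\Gamma_B}W(T_B^{-1}\lambda',N)\,\varphi_n(\lambda')\,d\lambda'
\le\Exp W(n\Lambda,N)+C\Delta/\sqrt n\,.
\]
Integrate \eqref{E-a} or \eqref{E-b}, use \eqref{E-int} for the last term of
\eqref{E-a}, and substitute in \eqref{E-quad}. We obtain
\[
\gap_n\le-\kappa\frac{\Delta^2}n+C\frac{\Delta}{\sqrt n}+
\begin{cases}C&\text{in case (a),}\\ C\sqrt\Delta&\text{in case (b).}\end{cases}
\]
The supremum of the right side over $\Delta\ge1$ is $O(1)$ in case (a) and
$O(n^{1/3})$ in case (b).
\end{proof}

\subsection{The logarithm in the optimal cost}
We finally show that the nonpreemptive cost estimate in Theorem~\ref{T-value}
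cannot be improved.

\begin{theorem}\label{T-log}
Consider two classes and one pool, with all service and abandonment rates equal
to one, $c=(2,1)$, $h=\frac32$, and $\Lambda$ uniform on $[1,2]^2$. Then for all
large $n$,
\[
\min_NK_n^\np(N)\ge nF(b^*)+\kappa\log n\,.
\]
\end{theorem}

\begin{proof}
For $1<b<2$ we have
$F'(b)=\frac32-2\Prob(\Lambda_1>b)-\Prob(\Lambda_1\le b)=b-\frac32$. So
$b^*=\frac32$, and Theorem~\ref{T-main}\,(a) applies. By that theorem and
\eqref{E-K}, it suffices to prove that $\Exp W^\np(n\Lambda,N^*)\ge\kappa\log n$.

Fix $\lambda\in[n,2n]^2$ with $a=N^*-\lambda_1\ge\sqrt n$, and fix a
nonpreemptive policy. We drop the index of the pool. The optimal basis consists
of $z_1$, $z_2$ and $q_2$, and \eqref{E-red} shows that the excess cost is
$\av{Q_1+Y}$. This is at least $\av{|U|}$, where
\[
U=Q_1-Y=X_1+Z_2-N^*.
\]
Under every policy, $X_1$ is an $M/M/\infty$ queue. In particular,
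$\av{Z_2}\le a+\av{|U|}$.

Let $1/n\le t\le1$, and let $D_2(s)$ count the class 2 completions in $(s,s+t]$.
Without preemption, $Z_2(s+t)-Z_2(s)\ge-D_2(s)$. Hence
\[
|U(s)|+|U(s+t)|\ge\bigl(X_1(s+t)-X_1(s)\bigr)^+-D_2(s)\,.
\]
As $s\to\infty$, the increment of $X_1$ converges in law to the difference of two
independent Poisson variables with mean $\lambda_1(1-e^{-t})$. The positive part
of this difference has mean at least $\kappa_1\sqrt{nt}$, for an absolute constant
$\kappa_1\in(0,1]$. Averaging over $s$ gives
$2\av{|U|}\ge\kappa_1\sqrt{nt}-t\av{Z_2}$, and therefore
\[
3\av{|U|}\ge\kappa_1\sqrt{nt}-ta\,.
\]
If $\sqrt n\le a\le\kappa_1n/2$, we may take $t=\kappa_1^2n/(4a^2)$. This yields
$W^\np(\lambda,N^*)\ge\kappa_1^2n/(12a)$. The variable $a$ has density $1/n$ on
that range, and integration completes the proof.
\end{proof}

\section{Conclusion}\label{S6}

The bounded optimality gap of fluid staffing extends from a single queue to tree
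networks. With preemption, this follows from the accuracy of the fluid cost.
Without preemption the fluid cost can be wrong by order $\log n$, but the error is
nearly the same for all competitive staffings and does not affect the decision.

Two cases are not settled. For nonpreemptive networks with product-form rates
that have cycles or equal indices, or that violate Assumption~\ref{A2}, we have
proved the bound $O(\log n)$ and not $O(1)$. For graphs with cycles and general
service rates, we have proved only $O(n^{1/3})$. There a basis may contain a
cycle, and leaf elimination stops before it determines all the flows. It would
also be of interest to treat time-varying arrival rates and general service and
patience times.

\begin{thebibliography}{99}

\bibitem{AP16} A.~Arapostathis and G.~Pang, Ergodic diffusion control of
multiclass multi-pool networks in the Halfin--Whitt regime,
\emph{Ann. Appl. Probab.} 26 (2016), 3110--3153.

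\bibitem{AP19} A.~Arapostathis and G.~Pang, Infinite horizon asymptotic average
optimality for large-scale parallel server networks,
\emph{Stochastic Process. Appl.} 129 (2019), 283--322.

\bibitem{AK26} B.~Ata and E.~Kasikaralar, Dynamic scheduling of a parallel-server
queueing system: a computational method for high-dimensional problems,
arXiv:2605.09799 (2026).

\bibitem{Atar05} R.~Atar, Scheduling control for queueing systems with many
servers: asymptotic optimality in heavy traffic,
\emph{Ann. Appl. Probab.} 15 (2005), 2606--2650.

\bibitem{AGS10} R.~Atar, C.~Giat and N.~Shimkin, The $c\mu/\theta$ rule for
many-server queues with abandonment, \emph{Oper. Res.} 58 (2010), 1427--1439.

\bibitem{AGS11} R.~Atar, C.~Giat and N.~Shimkin, On the asymptotic optimality of
the $c\mu/\theta$ rule under ergodic cost, \emph{Queueing Syst.} 67 (2011),
127--144.

\bibitem{AMR04} R.~Atar, A.~Mandelbaum and M.~I.~Reiman, Scheduling a multi class
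queue with many exponential servers: asymptotic optimality in heavy traffic,
\emph{Ann. Appl. Probab.} 14 (2004), 1084--1134.

\bibitem{BHZ06} A.~Bassamboo, J.~M.~Harrison and A.~Zeevi, Design and control of
a large call center: asymptotic analysis of an LP-based method,
\emph{Oper. Res.} 54 (2006), 419--435.

\bibitem{BR10} A.~Bassamboo and R.~S.~Randhawa, On the accuracy of fluid models
for capacity sizing in queueing systems with impatient customers,
\emph{Oper. Res.} 58 (2010), 1398--1413.

\bibitem{BRZ10} A.~Bassamboo, R.~S.~Randhawa and A.~Zeevi, Capacity sizing under
parameter uncertainty: safety staffing principles revisited,
\emph{Management Sci.} 56 (2010), 1668--1686.

\bibitem{BZ09} A.~Bassamboo and A.~Zeevi, On a data-driven method for staffing
large call centers, \emph{Oper. Res.} 57 (2009), 714--726.

\bibitem{GLT10} I.~Gurvich, J.~Luedtke and T.~Tezcan, Staffing call centers with
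uncertain demand forecasts: a chance-constrained optimization approach,
\emph{Management Sci.} 56 (2010), 1093--1115.

\bibitem{HZ05} J.~M.~Harrison and A.~Zeevi, A method for staffing large call
centers based on stochastic fluid models,
\emph{Manuf. Serv. Oper. Manag.} 7 (2005), 20--36.

\bibitem{KAW15} Y.~L.~Ko\c{c}a\u{g}a, M.~Armony and A.~R.~Ward, Staffing call
centers with uncertain arrival rates and co-sourcing,
\emph{Prod. Oper. Manag.} 24 (2015), 1101--1117.

\bibitem{SY12} A.~L.~Stolyar and E.~Yudovina, Tightness of invariant
distributions of a large-scale flexible service system under a priority
discipline, \emph{Stoch. Syst.} 2 (2012), 381--408.

\bibitem{XGK25} X.~Xie, I.~Gurvich and S.~K\"u\c{c}\"ukyavuz, Dynamic allocation
of reusable resources: logarithmic regret in overloaded networks,
\emph{Oper. Res.} 73 (2025), 2097--2124.

\end{thebibliography}

\end{document}
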